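\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\Baire}{\mathcal{N}}
\newcommand{\Cantor}{2^{\IN}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bS}[1]{\mathbf{\Sigma}^0_{#1}}
\newcommand{\bP}[1]{\mathbf{\Pi}^0_{#1}}
\newcommand{\bD}[1]{\mathbf{\Delta}^0_{#1}}
\newcommand{\Lim}{\mathsf{Lim}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\hit}{\operatorname{hit}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sred}{\preceq_{\mathrm{s}}}
\newcommand{\person}[1]{\textsc{#1}}
\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}
\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}
\spnewtheorem{myclaim}[theorem]{Claim}{\bfseries}{\itshape}
\spnewtheorem{scholium}[theorem]{Scholium}{\bfseries}{\itshape}

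\begin{document}
\title{Real Hypercomputation is Well-Quasi-Ordered}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A real function is uncomputable relative to every oracle exactly
when it can serve as a subroutine for evaluating Heaviside's step.
We ask whether the limits of stronger machines have a similarly
finite description, and prove the following, all relative to
arbitrary oracles:
\begin{itemize}
\item Integer-valued Borel functions are better-quasi-ordered by
  strong Weihrauch reducibility. This extends theorems of Wadge,
  Martin--Monk and van Engelen--Miller--Steel to infinitely many
  unordered values.
\item \emph{All} Borel real functions are better-quasi-ordered by
  reducibility with a bounded number of subroutine calls. In fact
  every infinite sequence of them has a term that can be evaluated
  with 27 calls to a later one.
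\end{itemize}
It follows that every model of real hypercomputation closed under
composition and pairing is characterized, among Borel functions,
by finitely many functions which it cannot evaluate.
\end{abstract}

\section{Motivation}
Why does a given kind of machine fail to evaluate a given real
function $f$?

For Type-2 Machines with an arbitrary oracle there is only one
possible reason. They evaluate precisely the continuous functions,
and any discontinuous $f$, used once as a subroutine, permits the
evaluation of \person{Heaviside}'s step function. A single prototype
thus accounts for every failure.

\person{Ziegler} \cite{Z1} examined which forms of hypercomputation
overcome this obstacle. He found that several do, to very different
extents:
\begin{itemize}
\item machines which may revise their output finitely often;
\item machines which deliver it as an iterated limit;
\item nondeterministic machines.
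\end{itemize}
Relative to oracles, the last kind turned out to evaluate exactly the
Borel functions; see \cite{Z2,BBP}. The impossibility proofs of
\cite{Z1} are carried out for a prototype and then transferred to the
general case, and closure under composition serves there as a
criterion for a satisfactory model. Many more models meet this
criterion, and one would like to treat all of them at once. This
leads to the following

\begin{question}
Is every model of real hypercomputation characterized by finitely
many prototypes of what it cannot do?
\end{question}

Compare functions by their power as subroutines. The question then
asks whether this comparison is a \emph{well-quasi-order}, that is,
whether it has neither infinite descending chains nor infinite
antichains.

For two-valued Borel functions this is the classical theorem of
\person{Wadge}, \person{Martin} and \person{Monk}
\cite[Section 21.E]{Kechris}. \person{Van Engelen}, \person{Miller}
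and \person{Steel} \cite{EMS} extended it to values in any
better-quasi-order, in particular in a finite set. Explicit
descriptions of such degrees are given in \cite{Hertling2,KM}.
\person{Carroy} \cite{Carroy} took up the comparison of general Borel
functions, and \person{Carroy} and \person{Pequignot} \cite{CP} proved
that the \emph{continuous} functions on zero-dimensional analytic
spaces are better-quasi-ordered by topological strong Weihrauch
reducibility. At the other extreme, allowing infinitely many parallel
calls erases the finer distinctions and leaves a linear hierarchy
\cite{DDW,Kihara2}. These results do not cover finitely many calls to
discontinuous functions with infinitely many values, which is the
case our question needs.

\subsection{Summary}
We answer the question positively for all Borel functions.
Section~\ref{secBasics} fixes the terminology and states the results
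we use.

Section~\ref{secInteger} treats integer-valued functions. For them a
single call suffices, even if the postprocessor does not see the
input (Theorem~\ref{thInteger}). The theorem of \cite{EMS} does not
apply, since infinitely many unordered values form an antichain. The
values have to be renamed, and the renaming has to be chosen against
an opponent who is watching it. We construct one family of renamings
which works against all Borel opponents
(Proposition~\ref{proDecode}).

Section~\ref{secReal} proceeds to arbitrary Borel real functions
(Theorem~\ref{thReal}). The step rests on a normal form
(Theorem~\ref{thNormal}): a bounded number of calls to $f$ produces
a \emph{program} for $f(x)$, and this program uses only such
iterated Turing jumps of $x$ as $f$ can itself supply.

Section~\ref{secModels} draws the consequences for models of
hypercomputation. All three theorems are proved in ZFC.

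\section{Subroutines and the Borel Hierarchy} \label{secBasics}
Let $\Baire=\IN^{\IN}$. Reals are named by fast convergent rational
sequences \cite{Weihrauch}. Elements of $\IN$, $\Cantor$ and $\Baire$
have one name each. Since arbitrary oracles are permitted,
``computable'' and ``continuous'' mean the same for transformations
of names; cf.\ \cite[Section 3.1]{Z1}.

A \emph{Borel function} is a Borel measurable $f:X\to\IR$ on a
nonempty Borel set $X\subseteq\Baire$. This includes Borel functions
on $\IR^d$, regarded as functions of the name of their argument. It
also includes functions with values in $\Baire$, which is
homeomorphic to a subspace of $\IR$.

\subsection{Reducibilities}
\begin{definition} \label{defCalls}
\begin{enumerate}
\item[a)] Write $f\preceq_k g$, and say that \emph{$k$ calls} to $g$
evaluate $f$, if there are partial continuous maps $H_1,\ldots,H_k,K$
with the following property. Let $p$ name some $x\in\dom(f)$. Then,
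successively for $l=1,\ldots,k$, the sequence
$H_l(p,q_1,\ldots,q_{l-1})$ names a point of $\dom(g)$; let $q_l$ be
any name of the value of $g$ there. Finally $K(p,q_1,\ldots,q_k)$
names $f(x)$.
\item[b)] Write $f\preceq_* g$ if $f\preceq_k g$ for some $k$.
\item[c)] For $h:X\to\IN$ and $h':X'\to\IN$, write $h\sred h'$ if
$h=K\circ h'\circ H$ for some continuous $H:X\to X'$ and some
$K:\IN\to\IN$.
\end{enumerate}
\end{definition}
Here $\preceq_1$ is topological Weihrauch reducibility and $\sred$ is
its strong version \cite{BGP}. Clearly $f\preceq_k g\preceq_m g'$
implies $f\preceq_{km}g'$. Unneeded calls can be made on a dummy
argument. Once an algorithm has computed an integer, it may use it to
choose among countably many continuations at no cost, because the
oracle can hold them all.

\subsection{Better-Quasi-Orders}
For an infinite $Z\subseteq\IN$ let $Z^-=Z\setminus\{\min Z\}$. A
quasi-order is a \emph{better-quasi-order} (\emph{bqo}) if every
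locally constant map $Z\mapsto q_Z$ from the infinite subsets of
$\IN$ into it satisfies $q_Z\leq q_{Z^-}$ for some $Z$. The following
goes back to \person{Nash-Williams}; see \cite{Pequignot}.

\begin{fact} \label{facBqo}
Every bqo is a well-quasi-order. Well-orders are bqo. So are the
product of two bqos, and the downward closed subsets of a bqo under
inclusion.
\end{fact}

\subsection{Tools from Descriptive Set Theory}
Say that a function on a subset of $\Baire$ has \emph{height} $\beta$
if it is $\bS{1+\beta}$-measurable. Equivalently, for some oracle $a$,
its value at $z$ is uniformly computable from the jump
$(z\oplus a)^{(\beta)}$. Height $0$ means continuous, and finite
height $d$ means that the output can be delivered as a $d$-fold limit
\cite{Z2}. That a computation from $(z\oplus a)^{(\beta)}$ halts with
a given result is a $\bS{1+\beta}$ condition on $z$.

\begin{observation} \label{obsHeight}
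For any $\bP{1+\beta}$ sets $C_n\subseteq\Baire$ there is a total
$J:\Baire\to\Cantor$ of height $\beta$ such that $z\in C_n$ iff
$J(z)(\langle n,m\rangle)=0$ for all $m$. Every real-valued function
of height $\beta$ can be evaluated with one call to such a $J$.
\end{observation}
\begin{proof}
Write the complement of $C_n$ as a countable union of $\bD{1+\beta}$
sets and let $J$ list their characteristic functions. For the second
assertion, apply this to semi-decide the preimages of all rational
open intervals.
\qed\end{proof}

\begin{fact} \label{facTools}
\begin{enumerate}
\item[a)] \emph{(Martin)} Games of length $\omega$ with Borel payoff,
  on any discrete set of moves, are determined.
\item[b)] \emph{(Jayne, Rogers)} Let $f:X\to\IR$ be a Borel function
  such that the preimage of every closed set is $F_\sigma$ in $X$.
  Then $X$ is a countable union of relatively closed sets on each of
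  which $f$ is continuous.
\item[c)] \emph{(Hurewicz; Kechris, Louveau, Woodin)} Let
  $A\subseteq X\subseteq\Baire$ be Borel sets with $A$ not $F_\sigma$
  in $X$. Then there is a continuous $H:\Cantor\to X$ such that
  $H(p)\in A$ iff $p$ has infinitely many ones.
\item[d)] \emph{(Kuratowski)} Every $\bP{\xi}$ subset of $\Baire$ is
  closed in some finer Polish topology whose open sets are all
  $\bS{\xi}$.
\item[e)] \emph{(Shore, Slaman)} Let $b\in\Baire$ compute a copy of
  the ordinal $\lambda\geq1$, and let $y\in\Cantor$ satisfy
  $y\not\leq_T b^{(\beta)}$ for all $\beta<\lambda$. Then
  $G^{(\lambda)}\leq_T y\oplus G$ for some $G\geq_T b$.
\end{enumerate}
\end{fact}
\begin{proof}
For a), c) and d) see \cite[20.5, 20.6, 21.22, 22.18]{Kechris}; for
b) see \cite{JR}; for e) see \cite{SS} and also \cite{Kihara1}.
\qed\end{proof}

\section{Functions with Integer Values} \label{secInteger}
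\begin{theorem}[First Main Theorem] \label{thInteger}
The Borel functions with values in $\IN$ are better-quasi-ordered by
$\sred$.
\end{theorem}

The proof fills this section. As in \cite{EMS}, a counterexample
yields an infinite chain of players. Each of them ends up with a value
that differs from the value of the next player, after the latter has
been renamed by a map $K$. We may choose these maps, but the players'
values depend on our choices. We shall therefore reveal the maps
through approximations, and select the approximations by means of
ultrafilters. Trees of ultrafilters are a familiar tool in Ramsey
theory \cite{Louveau}. The new ingredient is the coherence condition
in Claim~\ref{clUltra}c).

\emph{Throughout this section we may assume the Continuum Hypothesis.}
Indeed, a locally constant family consists of countably many Borel
functions and is coded by a real, as is every reduction. A
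counterexample therefore remains one after forcing CH with countable
conditions, which adds no reals.

\subsection{A Tree of Ultrafilters}
For $r<\omega_1$ put $\|r\|=0$ if $r$ is finite and $\|r\|=r$
otherwise. Call a partial map $c$ from $\omega_1$ to $\omega_1$
\emph{legal} if $\|c(r)\|\leq\|r\|$ throughout its domain. The total
legal maps form a product of $\aleph_1$ countable discrete spaces.
Such a product is separable by the Hewitt--Marczewski--Pondiczery
Theorem \cite[2.3.15]{Engelking}. So fix a \emph{countable} set $E$
of total legal maps such that every finite legal map extends to a
member of $E$.

A \emph{node} of length $n$ consists of integers and a triangular
array,
\[ s\;=\;\big(i_0<\cdots<i_{n-1};\ (c_{kl})_{0\leq k\leq l<n}\big),
   \qquad i_k\in\IN,\quad c_{kl}\in E . \]
The \emph{root} is the node of length $0$. For $n\geq1$:
\begin{itemize}
\item the \emph{parent} of $s$ arises by deleting $i_{n-1}$ and the
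  column $l=n-1$;
\item the \emph{shift} $s^-$ arises by deleting $i_0$ and the row
  $k=0$, and renumbering;
\item the \emph{corner} of $s$ is $c_s:=c_{0,n-1}$.
\end{itemize}
A child $t$ of such an $s$ is determined by its shift $t^-$, which is
a child of $s^-$, and by its corner $c_t$. These two can be chosen
freely, except that $i_1>i_0$ is required when $n=1$.

The nodes form a countable tree. Let $W$ be the Polish space of its
infinite paths, and let $w|n$ be the node of length $n$ on $w\in W$.
Define $w^-$ by $w^-|n=(w|(n+1))^-$, and put
$Z(w)=\{i_0,i_1,\ldots\}$. Then $Z(w^-)=Z(w)^-$.

By CH there are $\aleph_1$ functions from the nodes to $\omega_1$, and
each is bounded. We can therefore list them all, with repetitions, as
$(N_r)_{r<\omega_1}$ in such a way that
\begin{equation} \label{eqList}
N_r\equiv r \text{ for finite } r, \qquad
N_r<r \text{ everywhere for infinite } r .
\end{equation}
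Suppose an ultrafilter $\calU_s$ on the children of $s$ has been
chosen. ``Almost every child'' then refers to $\calU_s$. Call $r$
\emph{minimal at $s$} if no $N_{r'}$ with $r'<r$ agrees with $N_r$ on
almost every child of $s$. Every finite $r$ is minimal. If $r\neq r'$
are both minimal at $s$, then $N_r$ and $N_{r'}$ differ on almost
every child of $s$.

\begin{myclaim} \label{clUltra}
The ultrafilters $\calU_s$ can be chosen such that the following hold.
\begin{enumerate}
\item[a)] For each $m\in\IN$ and $r<\omega_1$, almost every child
  $(i;c)$ of the root has $i>m$ and $c(r)=r$.
\item[b)] If $s$ is not the root and $A\in\calU_{s^-}$, then almost
  every child $t$ of $s$ has $t^-\in A$.
\item[c)] If $s$ is not the root and $r$ is minimal at $s^-$, then
  almost every child $t$ of $s$ satisfies
  \begin{equation} \label{eqCoherent}
  \big\|N_{c_s(r)}(s)\big\|\leq\big\|N_r(t^-)\big\|
  \quad\Longrightarrow\quad
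  c_t\big(N_r(t^-)\big)=N_{c_s(r)}(s) .
  \end{equation}
\end{enumerate}
\end{myclaim}
\begin{proof}
Proceed by induction on the length of $s$. It suffices to meet any
finitely many of the requirements by a single child. At the root this
is possible by the choice of $E$.

Otherwise let $A\in\calU_{s^-}$, and let $r_1,\ldots,r_m$ be distinct
and minimal at $s^-$. Choose $t'\in A$ such that the ordinals
$N_{r_j}(t')$ are pairwise distinct. If $s$ has length $1$, also make
the integer of $t'$ exceed that of $s$, using a). The prescriptions
$N_{r_j}(t')\mapsto N_{c_s(r_j)}(s)$, for those $j$ which satisfy the
premise of (\ref{eqCoherent}) with $t^-=t'$, form a finite legal map.
Extend it to $c\in E$. The child $t$ with $t^-=t'$ and $c_t=c$ is as
required.
\qed\end{proof}

A subtree $T$ is \emph{large} if it contains the root and, with each
node, almost every child of it. Let $[T]$ be its set of paths, which is
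nonempty. A property holds for \emph{almost all} $w$ if it holds on
$[T]$ for some large $T$. Largeness \emph{above a node} is defined in
the same way, starting from that node.

Finite intersections of large trees are large. Moreover, if $T$ is
large, then so is the tree of those nodes all of whose iterated shifts
(including the node itself) lie in $T$. This follows from
Claim~\ref{clUltra}b), since a node has only finitely many iterated
shifts. We record:

\begin{observation} \label{obsShift}
If a property holds for almost all $w$, then almost all $w$ are such
that it holds for each of $w,w^-,w^{--},\ldots$
\end{observation}

\subsection{Borel Sets and Functions on the Tree}
The next lemma chooses winning strategies uniformly in $w$. It is an
instance of the usual technique of unfolding a game
\cite[Section 21]{Kechris}.

\begin{lemma} \label{lemGame}
For every Borel $B\subseteq W\times\Cantor\times\Cantor$ there is a
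large $T$ such that one of the following holds.
\begin{enumerate}
\item[i)] For every $w\in[T]$ there is a continuous
  $H:\Cantor\to\Cantor$ with $(w,p,H(p))\in B$ for all $p$.
\item[ii)] There is $\Sigma:[T]\times\Cantor\to\Cantor$ with
  $(w,\Sigma(w,q),q)\notin B$ for all $w\in[T]$ and all $q$, such that
  bit number $n$ of $\Sigma(w,q)$ depends only on $w|n$ and
  $q_0,\ldots,q_{n-1}$.
\end{enumerate}
In particular, every Borel subset of $W$ contains or omits almost all
paths. The same is true above any node.
\end{lemma}
\begin{proof}
In round $n$, Player I plays a bit $p_n$ and a set
$A\in\calU_{w|n}$. Player II answers with a bit $q_n$ and a node
$w|(n+1)\in A$. Player II wins iff $(w,p,q)\in B$. By
Fact~\ref{facTools}a), one player has a winning strategy.

Suppose it is Player I. At a node of $T$ of length $n$, keep those
children which lie in the sets offered against all $2^n$ possibilities
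for $q_0,\ldots,q_{n-1}$. This defines a large tree and gives ii).

Suppose it is Player II. Along with $T$ we choose, for each node
$s\in T$ of length $n$ and all bits $p_0,\ldots,p_{n-1}$, a position
that follows the strategy and has produced these bits and $s$. Fix
such a position and a further bit $p_n$. The children of $s$ which the
strategy gives in answer to some move $(p_n,A)$ form a member of
$\calU_s$, since otherwise Player I could offer the complement. Keep
the children which lie in all these $2^{n+1}$ sets, and extend the
positions accordingly. For fixed $w\in[T]$, the positions along $w$
define the map $H$ in i).

For the last assertions let $B$ be independent of $p$ and $q$, and
start the game at the given node.
\qed\end{proof}

A Borel function need not reveal its value at a finite node. We can
nevertheless attach to each node an ordinal which describes what is
still to come.

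\begin{lemma} \label{lemRead}
For every Borel $v:W\to\IN$ there are a large $T$ and
$\psi:T\to\omega_1$ such that
\begin{enumerate}
\item[a)] $\psi(s)$ is minimal at $s$, and $\psi(t)=N_{\psi(s)}(t)$
  for every child $t\in T$ of $s$;
\item[b)] every $w\in[T]$ has $\psi(w|n)=v(w)$ for all sufficiently
  large $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that $s$ \emph{decides} $a\in\IN$ if $v(w)=a$ for almost all paths
above $s$. A node decides at most one number. We label nodes in
transfinitely many stages. At stage $0$ put $\psi(s)=a$ if $s$ decides
$a$. At a later stage, label each unlabelled $s$ almost all of whose
children were labelled earlier. Its label $\psi(s)$ is the least $r$
such that $N_r=\psi$ on almost every child.

Suppose the root is never labelled. Since the $\calU_s$ are
ultrafilters, there is then a large tree of unlabelled nodes. A node
$s$ of length $a$ in this tree does not decide $a$. By
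Lemma~\ref{lemGame} there is thus a tree $T_s$, large above $s$, on
whose paths $v\neq a$. Restrict to $T_s$ above every such $s$. The
result is still large, because each node has finitely many ancestors.
On its paths $v$ differs from every $a$, which is absurd.

So the root is labelled. Build $T$ from the root upwards. At a node
$s$ of positive stage, keep the children $t$ of earlier stage with
$\psi(t)=N_{\psi(s)}(t)$. Every branch then reaches a node deciding
some $a$. From the first such node on, follow a tree which witnesses
the decision. All further nodes decide $a$, and $N_a\equiv a$. This
gives a) and b).
\qed\end{proof}

\subsection{One Renaming for All Borel Functions}
Legal maps send $\IN$ into $\IN$. For $w\in W$ define $K_w:\IN\to\IN$
by letting $K_w(a)$ be the eventual value of $c_{w|n}(a)$ as
$n\to\infty$, or $0$ if there is none. The map $w\mapsto K_w$ is
Borel.

\begin{proposition} \label{proDecode}
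For every Borel $v:W\to\IN$, almost all $w$ satisfy
\[ K_w\big(v(w^-)\big)\;=\;v(w) . \]
\end{proposition}
\begin{proof}
Take $T$ and $\psi$ from Lemma~\ref{lemRead}. By
Observation~\ref{obsShift} we may confine ourselves to paths all of
whose iterated shifts lie in $[T]$. Put $a_n(w)=\|\psi(w|n)\|$. By
(\ref{eqList}) and Lemma~\ref{lemRead}a), this is non-increasing in
$n$. We first show that almost all $w$ satisfy
\begin{equation} \label{eqLegal}
a_n(w)\leq a_n(w^-)\qquad\text{for all } n .
\end{equation}
Otherwise, by Lemma~\ref{lemGame}, almost all $w$ violate it. Let
$l(w)$ be the first $n$ at which they do. By the same lemma, either
almost all $w$ have $l(w^-)<l(w)$, or almost all $w$ have
$l(w^-)\geq l(w)$. In the second case
\[ a_{l(w^-)}(w^-)\;\leq\;a_{l(w)}(w^-)\;<\;a_{l(w)}(w) . \]
In both cases Observation~\ref{obsShift} produces an infinite
descending sequence of ordinals. This proves (\ref{eqLegal}).

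By Claim~\ref{clUltra}, almost all $w$ have two further properties.
First, $c_{w|1}$ fixes the label of the root. Second, for every
$n\geq1$, implication (\ref{eqCoherent}) holds for $s=w|n$,
$t=w|(n+1)$ and $r=\psi(s^-)$. (This imposes only one requirement at
each node $s$.) For such $w$ we prove by induction that
\begin{equation} \label{eqTrack}
c_{w|(n+1)}\big(\psi(w^-|n)\big)\;=\;\psi(w|n)\qquad\text{for all } n .
\end{equation}
For $n=0$ this is the first property. For $n\geq1$ take $s,t,r$ as
above. The induction hypothesis says that $c_s(r)=\psi(w|(n-1))$.
Hence, by Lemma~\ref{lemRead}a),
\[ N_{c_s(r)}(s)=\psi(w|n)\qquad\text{and}\qquad
   N_r(t^-)=\psi(w^-|n) . \]
So the premise of (\ref{eqCoherent}) holds by (\ref{eqLegal}), and its
conclusion is (\ref{eqTrack}).

For all sufficiently large $n$, Equation~(\ref{eqTrack}) reads
$c_{w|(n+1)}(v(w^-))=v(w)$.
\qed\end{proof}

\begin{proof}[Theorem~\ref{thInteger}]
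Let $Z\mapsto h_Z$ be a locally constant family of Borel functions
$h_Z:X_Z\to\IN$. Embedding $\Baire$ in $\Cantor$, we may suppose
$X_Z\subseteq\Cantor$. Apply Lemma~\ref{lemGame} to the Borel set of
those $(w,p,q)$ for which
\[ p\in X_{Z(w)}\quad\Longrightarrow\quad
   q\in X_{Z(w^-)}\ \text{ and }\
   h_{Z(w)}(p)=K_w\big(h_{Z(w^-)}(q)\big) . \]
In case i), any $w\in[T]$ gives $h_Z\sred h_{Z^-}$ for $Z=Z(w)$, as
desired.

It remains to exclude case ii). Let $W^*$ be the closed set of paths
all of whose iterated shifts lie in $[T]$. It contains almost all
paths. There is a continuous $p:W^*\to\Cantor$ with
\[ p(w)\;=\;\Sigma\big(w,p(w^-)\big) , \]
because this equation defines bit $n$ of $p(w)$ from the earlier bits
of $p(w^-)$, simultaneously for all $w\in W^*$. By ii),
$p(w)\in X_{Z(w)}$ for all $w\in W^*$. Put $v(w)=h_{Z(w)}(p(w))$ on
$W^*$ and $v=0$ elsewhere. Then $v$ is Borel, and ii) gives
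$v(w)\neq K_w(v(w^-))$ throughout $W^*$. This contradicts
Proposition~\ref{proDecode}.
\qed\end{proof}

\section{Functions with Real Values} \label{secReal}
\begin{theorem}[Second Main Theorem] \label{thReal}
The Borel functions are better-quasi-ordered by $\preceq_*$. Moreover
they carry a better-quasi-order $\sqsubseteq$ such that
$f\sqsubseteq f'$ implies $f\preceq_{27}f'$.
\end{theorem}

We deduce this from Theorem~\ref{thInteger} by splitting a function
into an integer-valued part and an ordinal.

\begin{theorem}[Normal Form] \label{thNormal}
For every Borel function $f:X\to\IR$ there are a Borel $h:X\to\IN$
and a countable ordinal $\lambda\geq1$ such that
\begin{enumerate}
\item[a)] $h\preceq_{23}f$;
\item[b)] every function of height less than $\lambda$ is
  $\preceq_4 f$;
\item[c)] the restriction of $f$ to each fibre of $h$ has height less
  than $\lambda$.
\end{enumerate}
\end{theorem}

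\begin{proof}[Theorem~\ref{thReal}]
Choose such a pair $(h,\lambda)$ for every $f$. Let $f\sqsubseteq f'$
mean that $h\sred h'$ and $\lambda\leq\lambda'$. This is a bqo by
Theorem~\ref{thInteger} and Fact~\ref{facBqo}. If $f\sqsubseteq f'$,
then 23 calls to $f'$ yield $h(x)$, and four more evaluate the
restriction of $f$ to the fibre containing $x$.
\qed\end{proof}

The rest of this section proves Theorem~\ref{thNormal} for a fixed
$f$. Think of $h(x)$ as a program for $f(x)$. Testing candidate
programs one after the other would take an unbounded number of calls.
We shall show that whenever a long search is unavoidable, $f$ is
complicated enough to perform that search in a few calls. Note that b)
is automatic when $\lambda=1$.

\subsection{Counting Revisions}
Let $\tau$ be the topology on $X$ generated by the usual open sets
and the $f$-preimages of open intervals. The word ``continuous'' keeps
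referring to the usual topology. We use a variant of
\person{Hertling}'s levels of discontinuity \cite{Hertling1}. Put
$X_0=X$, take intersections at limit ordinals, and let
\[ X_{\beta+1}\;=\;X_\beta\setminus\bigcup
   \big\{U\in\tau : f|_{X_\beta\cap U}\text{ is continuous}\big\} . \]
These sets are $\tau$-closed and $\tau$ has a countable base. So
$X_\theta=X_{\theta+1}$ for some countable $\theta$. Let
$\Lambda=\{\beta<\theta:X_{\beta+1}\neq\emptyset\}$, and code its
members by integers. Let $\Lim$ map each eventually constant integer
sequence to its limit.

\begin{myclaim} \label{clLim}
\begin{enumerate}
\item[a)] One call to $f$ finds the limit of any non-increasing
  sequence of ordinals from $\Lambda$.
\item[b)] If $X_\theta\neq\emptyset$, then $\Lim\preceq_1 f$.
\end{enumerate}
\end{myclaim}
\begin{proof}
a) Describe an input by its finite \emph{history}
$u=(\beta_0,n_1,\beta_1,\ldots,n_k,\beta_k)$, which lists the first
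value and then the time and result of each change. To each history
$u$ with last value $\beta$ we assign a set $U_u\in\tau$ meeting
$X_{\beta+1}$. For $k=0$ take $U_u=X$.

Given $U_u$, the restriction of $f$ to $X_\beta\cap U_u$ is
discontinuous at some point $x_u$. So there is $\epsilon_u>0$ such
that, for every $n$, the $\tau$-open set
\[ \big\{z\in U_u : d(z,x_u)<2^{-n},\ |f(z)-f(x_u)|>\epsilon_u\big\} \]
meets $X_\beta$. For $\beta'<\beta$ it then meets $X_{\beta'+1}$, and
we assign it to the history $(u,n,\beta')$.

Send an input with history $u$ to $x_u$. This is continuous, since a
further change at time $n$ moves the image by less than $2^{-n}$. Now
suppose we are given the value of $f$ at the image, and know that the
history begins with $u$. The value equals $f(x_u)$ if no further
change occurs, and is more than $\epsilon_u$ away from it otherwise.
We can tell which is the case. In the first case we have found the
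limit. In the second we wait for the next change and repeat.

b) Use the same construction with integer values, and with $X_\theta$
in place of both $X_\beta$ and $X_{\beta+1}$.
\qed\end{proof}

\begin{lemma} \label{lemScattered}
If $X_\theta=\emptyset$, then Theorem~\ref{thNormal} holds for $f$
with $\lambda=1$.
\end{lemma}
\begin{proof}
If $f$ is continuous, take $h=0$. Otherwise there are $z_n\to z$ with
$f(z_n)$ bounded away from $f(z)$. One call to $f$ then decides any
semi-decidable property: use the argument $z_n$ if the property is
confirmed at time $n$, and $z$ if it never is.

Every $x\in X$ lies in $X_\beta\setminus X_{\beta+1}$ for a unique
$\beta=\beta(x)$. A first call yields $f(x)$. After it, membership of
$x$ in $\tau$-open sets is semi-decidable, so we can enumerate the
$\beta\in\Lambda$ with $x\notin X_{\beta+1}$. A second call decides
whether there are any. If not, $\beta(x)$ is the unique $\beta$ with
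$X_\beta\neq\emptyset=X_{\beta+1}$. Otherwise $\beta(x)$ is the least
ordinal enumerated, and a third call finds it by
Claim~\ref{clLim}a).

For $\beta=\beta(x)$, consider the boxes $Q=O\times(a,b)$, with $O$ a
basic clopen subset of $\Baire$, such that $f$ is continuous on
$\{z\in X_\beta:(z,f(z))\in Q\}$. Every sufficiently small box around
$(x,f(x))$ is of this kind. List those with rational endpoints, and
remove from each the closures of its predecessors. This gives a family
of disjoint open sets, which covers $(x,f(x))$ if $f(x)$ is
irrational. Endpoints in $\IQ+\sqrt2$ give a second such family, which
covers $(x,f(x))$ if $f(x)$ is rational.

A fourth call decides whether the first family covers $(x,f(x))$. If
so, find its unique member containing this point; if not, do so in the
second family. Let $h(x)$ encode $\beta(x)$, the family and the member.
Then $h$ is Borel, it does not depend on the name of $f(x)$, and $f$
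is continuous on each of its fibres.
\qed\end{proof}

\subsection{Basic Subroutines}
From now on let $X_\theta\neq\emptyset$, so that $\Lim\preceq_1 f$.

Suppose $X$ is covered by relatively closed sets $A_0,A_1,\ldots$ on
which $f$ is continuous. Then one call to $\Lim$ finds
$h(x):=\min\{n:x\in A_n\}$, and we are done with $\lambda=1$.

So suppose there is no such cover. By Fact~\ref{facTools}b), the
preimage of some closed $A\subseteq\IR$ is not $F_\sigma$ in $X$. Let
$\Inf$ decide whether a binary sequence has infinitely many ones. By
Fact~\ref{facTools}c) we have $\Inf\preceq_2 f$: evaluate $f(H(p))$,
and use $\Lim$ to test whether the result lies in $A$.

To \emph{search} a sequence of sets $C_n\subseteq\Baire$ means, given
$z$, to find the least $n$ with $z\in C_n$ or to report that there is
none. For closed sets this takes three calls to $f$. Keep track of the
least $n$ not yet refuted, ask $\Inf$ whether it changes infinitely
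often, and if it does not, apply $\Lim$.

Let $(q_n)$ enumerate $\IQ$, and let $g:X\to\Cantor$ give the Dedekind
cut of $f$:
\[ g(x)(n)=1\quad\Longleftrightarrow\quad q_n<f(x) . \]
Then $g\preceq_4 f$. Indeed, obtain a name of $f(x)$ and search the
closed sets of names of the $q_n$. Whatever the result, all comparisons
with rationals can then be carried out. Conversely $f(x)$ depends
continuously on $g(x)$, so it suffices to prove
Theorem~\ref{thNormal}c) for $g$.

Let $\lambda$ be the least ordinal such that some total
$J:\Baire\to\Cantor$ of height $\lambda$ is not $\preceq_1 g$. It is
positive. It is also countable, because $\preceq_1$ preserves heights
downwards and the Borel hierarchy is strict.
Observation~\ref{obsHeight} now gives Theorem~\ref{thNormal}b). It
also shows that
\begin{equation} \label{eqSearch}
\text{for }\beta<\lambda,\text{ seven calls to $f$ search any
sequence of }\bP{1+\beta}\text{ sets.}
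\end{equation}
The algorithms below use only the subroutines $g$, $\Lim$ and $\Inf$,
whose values have unique names. Their results are therefore Borel
functions of their inputs. We continue to count their cost in calls
to $f$.

The next lemma is a known weak form of \person{Solecki}'s dichotomy
\cite{Solecki} at higher levels; compare the announcement \cite{MM}.
The game proof is due to \person{Lutz} \cite{Lutz}, and the use of
Fact~\ref{facTools}e) for decomposing functions to \person{Kihara}
\cite{Kihara1}.

\begin{lemma} \label{lemSolecki}
There is an oracle $a$ such that every $x\in X$ has
$g(x)\leq_T(x\oplus a)^{(\beta)}$ for some $\beta<\lambda$.
\end{lemma}
\begin{proof}
Take $J\not\preceq_1 g$ of height $\lambda$. Player I plays
$z\in\Baire$. Player II plays a program index $e$ followed by
$x,G\in\Baire$, and wins iff $x\in X$ and
$\varphi_e^{g(x)\oplus G}=J(z)$. A winning strategy for II would give
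$J\preceq_1 g$, so I has one. Let $a$ compute this strategy, a copy of
$\lambda$, and an oracle witnessing the height of $J$.

Suppose $x\in X$ violates the assertion. Fact~\ref{facTools}e) gives
$G\geq_T x\oplus a$ with $G^{(\lambda)}\leq_T g(x)\oplus G$. The reply
$z_e$ of Player I to $(e,x,G)$ is computable from $G$, uniformly in
$e$. So $J(z_e)$ is computable from $g(x)\oplus G$, uniformly in $e$.
The Recursion Theorem yields $e$ with
$\varphi_e^{g(x)\oplus G}=J(z_e)$, which defeats the strategy.
\qed\end{proof}

\subsection{Iterated Searches}
Programs for $g(x)$ thus exist, and it remains to find one. We use
the following notion on $\Baire$ and on spaces homeomorphic to it.

\begin{definition}
A \emph{scheme} is a family of sets $(C_u)_{u\in T}$, indexed by a
tree $T$ of finite sequences over a countable alphabet, such that
\begin{itemize}
\item the set at the root is the whole space, and
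  $C_{u'}\subseteq C_u$ for every child $u'$ of $u$;
\item for each $u$ there is one $\beta<\lambda$ with
  $C_{u'}\in\bP{1+\beta}$ for all children $u'$ of $u$.
\end{itemize}
A node $u$ is \emph{terminal for $z$} if $z\in C_u$ but
$z\notin C_{u'}$ for all children $u'$ of $u$. The scheme is
\emph{well-founded of rank $\alpha$} if $T$ is.
\end{definition}

Let $\calK$ be the space of infinite sequences
$\kappa=(\kappa_0,\kappa_1,\ldots)$ of finite binary strings. For
$y\in\Cantor$ let
\[ \hit(\kappa,y)\;=\;
   \big|\{n:\kappa_n\text{ is a prefix of }y\}\big| . \]
Call a scheme on $\Baire\times\calK$ \emph{diagonal} if each of its
nodes $u$ \emph{forbids} infinitely many $n\in\IN$. Here $u$ forbids
$n$ if $u$ is not terminal for any $(x,\kappa)$ with $x\in X$ and
$\hit(\kappa,g(x))=n$.

\begin{myclaim} \label{clDicho}
For every scheme $(C_u)$ and Borel set $D$, one of the following
holds.
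\begin{enumerate}
\item[i)] Five calls to $f$ find a terminal node for any given
  $z\in D$.
\item[ii)] For some continuous $\Sigma:\Baire\times\calK\to D$, the
  scheme $(\Sigma^{-1}[C_u])$ is diagonal.
\end{enumerate}
\end{myclaim}
\begin{proof}
Let $u_0,u_1,\ldots$ list every node infinitely often. Player I plays
$z$, and Player II plays $(x,\kappa)$. Player II wins if $z\notin D$,
or else if $x\in X$, the number $n=\hit(\kappa,g(x))$ is finite, and
$u_n$ is terminal for $z$. This game is Borel. A winning strategy for
II gives i), by one call to $g$ and one to $\Lim$. A winning strategy
for I gives ii), with $u_n$ forbidding $n$.
\qed\end{proof}

Take $a$ from Lemma~\ref{lemSolecki}. List as $\Phi_0,\Phi_1,\ldots$
all functionals $x\mapsto\varphi_i^{(x\oplus a)^{(\beta)}}$ with
$i\in\IN$ and $\beta<\lambda$. The \emph{program scheme} on
$\Baire\times\Cantor$ assigns to $u=(n_0,\ldots,n_{e-1})$ the set of
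those $(x,y)$ such that, for every $d<e$, the computation
$\Phi_d(x)(n_d)$ fails to halt with result $y(n_d)$. If $u$ is terminal
for $(x,y)$, then $\Phi_e(x)=y$.

Apply Claim~\ref{clDicho} to this scheme, with $D$ the graph of $g$.
In case i), compute $g(x)$ and let $h(x)$ be the length of the
terminal node found for $(x,g(x))$. This takes nine calls and proves
Theorem~\ref{thNormal}. So assume from now on that case ii) holds.

\begin{myclaim} \label{clWellfounded}
There is a well-founded diagonal scheme.
\end{myclaim}
\begin{proof}
Let $(C_u)$ be the diagonal scheme just obtained. Along every infinite
branch its sets have empty intersection. This is because $\Sigma$ maps
into $D$, and every $(x,y)\in D$ has $y=\Phi_e(x)$ for some $e$.

Enumerate the sets $C_u$. By Fact~\ref{facTools}d), the $m$-th one is
closed for a complete separable metric $d_m$ which refines the
topology and whose balls are $\bS{1+\beta_m}$, where
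$\beta_m<\lambda$. For each $n$, cover the space by sets $Q_{n,j}$,
$j\in\IN$, of diameter below $2^{-n}$ in each of $d_0,\ldots,d_n$.
They can be taken in $\bP{1+\beta}$ for
$\beta=\max_{m\leq n}\beta_m$.

Form a new scheme with nodes $((a_1,j_1),\ldots,(a_n,j_n))$ and sets
\[ C_{(a_1,\ldots,a_n)}\cap Q_{1,j_1}\cap\cdots\cap Q_{n,j_n} , \]
keeping only the nodes whose set is nonempty. If such a node is
terminal for a point, then so is $(a_1,\ldots,a_n)$ in the old scheme.
Hence the new scheme is diagonal.

Suppose it has an infinite branch, and pick a point from each set
along it. These points converge in every $d_m$. The limits coincide,
since all $d_m$ refine the original topology. The common limit lies in
$C_{(a_1,\ldots,a_n)}$ for all $n$, a contradiction.
\qed\end{proof}

Fix a well-founded diagonal scheme $(C_u)_{u\in T}$ of least possible
rank $\alpha$. For schemes of smaller rank, case ii) of
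Claim~\ref{clDicho} is then impossible. Consequently
\begin{equation} \label{eqTwelve}
\text{twelve calls to $f$ find a terminal node in any scheme of rank
at most }\alpha .
\end{equation}
Indeed, search the children of the root by (\ref{eqSearch}). If none
is found, the root is terminal. Otherwise the tree above the child
found has rank less than $\alpha$, and five more calls suffice.

\subsection{From a Diagonal Scheme to a Program}
A diagonal scheme predicts something about the number of hits on
$g(x)$. We show that it can do so only by identifying $g(x)$. The tool
is a simplified form of \person{Kumabe}--\person{Slaman} forcing, and
the compactness argument in Lemma~\ref{lemForce} follows \cite{SS}.

Let $s$ be a finite sequence of binary strings, and let $F$ be a
finite tuple from $\Cantor$. Write $[s,F]$ for the set of those
$\kappa\in\calK$ which extend $s$ and whose further entries are not
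prefixes of any member of $F$. Say that an extension $t$ of $s$
\emph{avoids} $F$ if the same is true of its further entries. In that
case $[s,F]\cap[t,F']=[t,FF']$, where $FF'$ is the concatenated tuple.

The sets $[s,F]$ are nonempty and form the base of a finer topology on
$\calK$. This is a Baire space: to meet countably many dense open sets,
successively lengthen $s$ and enlarge $F$, and take the union of the
sequences $s$. ``Meagre'' will refer to this topology, while Borel
classes keep referring to the product topology. For
$C\subseteq\Baire\times\calK$, say that $(s,F)$ \emph{forces} the
section $C_x$ if $C_x$ is comeagre in $[s,F]$. Borel sets have the
Baire property, so a Borel section is either meagre or forced by some
pair.

\begin{lemma} \label{lemForce}
Let $C\subseteq\Baire\times\calK$ be $\bP{\xi}$, let $s$ be as above,
and let $V\subseteq(\Cantor)^k$ be clopen. Then
\[ P(C,s,V)\;:=\;
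   \{x : (s,F)\text{ forces }C_x\text{ for some }F\in V\} \]
is $\bP{\xi}$.
\end{lemma}
\begin{proof}
We use induction on $\xi$. First we find $\bS{\xi}$ sets
$R_t\subseteq\Baire$ such that
\begin{equation} \label{eqForce}
(s,F)\text{ forces }C_x\quad\Longleftrightarrow\quad
x\notin R_t\text{ for all }t\supseteq s\text{ avoiding }F .
\end{equation}
For $\xi=1$, let $R_t$ consist of those $x$ which have a neighbourhood
$O$ with $O\times[t,\emptyset]$ disjoint from $C$. Then (\ref{eqForce})
holds, because a closed set is comeagre in $[s,F]$ only if it contains
$[s,F]$.

For $\xi>1$, write the complement of $C$ as $\bigcup_i C^i$ with
$C^i\in\bP{\xi_i}$ and $\xi_i<\xi$. Put
$R_t=\bigcup_{i,m}P(C^i,t,(\Cantor)^m)$, which is $\bS{\xi}$ by
induction. If $(s,F)$ does not force $C_x$, then some $C^i_x$ is
comeagre in a basic open subset of $[s,F]$. So $x\in R_t$ for some
$t\supseteq s$ avoiding $F$. Conversely, if $t\supseteq s$ avoids $F$
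and $(t,F')$ forces $C^i_x$, then $C_x$ is meagre in the nonempty open
subset $[t,FF']$ of $[s,F]$. This proves (\ref{eqForce}).

The tuples in $(\Cantor)^k$ avoided by $t$ form a clopen set $V_t$. By
(\ref{eqForce}), we have $x\notin P(C,s,V)$ iff the $V_t$ with
$x\in R_t$ cover $V$. By compactness this happens iff finitely many of
them do, which is a $\bS{\xi}$ condition on $x$.
\qed\end{proof}

\begin{myclaim} \label{clTrap}
Let $x\in X$ and $u\in T$, and suppose that $(C_{u'})_x$ is meagre for
every child $u'$ of $u$. If $(s,F)$ forces $(C_u)_x$, then $g(x)$ is a
member of $F$.
\end{myclaim}
\begin{proof}
Suppose not, and let $\sigma$ be a prefix of $g(x)$ that is a prefix of
no member of $F$. Choose $n$ forbidden by $u$ and larger than the
length of $s$. Append copies of $\sigma$ to $s$ until the resulting
sequence $t$ contains exactly $n$ entries that are prefixes of $g(x)$.
Let $F'$ be $F$ with $g(x)$ appended. Then $[t,F']$ is a nonempty open
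subset of $[s,F]$. So it contains some $\kappa$ which lies in $(C_u)_x$
and in none of the meagre sets $(C_{u'})_x$. Thus $u$ is terminal for
$(x,\kappa)$ and $\hit(\kappa,g(x))=n$, contrary to the choice of $n$.
\qed\end{proof}

\begin{proof}[Theorem~\ref{thNormal}, remaining case]
Define a scheme on $\Baire$ as follows. Its nodes are the sequences
$((a_1,s_1,k_1),\ldots,(a_n,s_n,k_n))$ with $(a_1,\ldots,a_n)\in T$,
where the $s_l$ are finite sequences of strings and $k_l\in\IN$. The
set at such a node is
\[ \bigcap_{l\leq n}
   P\big(C_{(a_1,\ldots,a_l)},\,s_l,\,(\Cantor)^{k_l}\big) . \]
By Lemma~\ref{lemForce} this is a scheme, and its rank is at most
$\alpha$.

Given $x\in X$, use twelve calls to find a terminal node according to
(\ref{eqTwelve}). Put $u=(a_1,\ldots,a_n)$ and $s=s_n$, with $s$ empty
if $n=0$. Then some $(s,F)$ forces $(C_u)_x$, whereas no pair at all
forces $(C_{u'})_x$ for a child $u'$ of $u$. So the latter sections are
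meagre. By Claim~\ref{clTrap}, every $F$ such that $(s,F)$ forces
$(C_u)_x$ contains $g(x)$.

Use four calls to obtain $g(x)$. Take one such $F$, remove repetitions,
and put $g(x)$ first. This shows that there are $k\geq1$ and strings
$\sigma_2,\ldots,\sigma_k$ such that
\begin{equation} \label{eqProgram}
\text{no }\sigma_l\text{ is a prefix of }g(x),\quad\text{and}\quad
x\in P\big(C_u,s,\Cantor\times[\sigma_2]\times\cdots\times[\sigma_k]\big) .
\end{equation}
Here $[\sigma]$ denotes the set of infinite extensions of $\sigma$. Let
$C_u\in\bP{1+\beta}$ with $\beta<\lambda$. For each choice of strings,
(\ref{eqProgram}) is a $\bP{1+\beta}$ condition on $(x,g(x))$. So seven
further calls find suitable strings, by (\ref{eqSearch}). Let $h(x)$
encode $(u,s,\sigma_2,\ldots,\sigma_k)$. We have used $12+4+7=23$ calls.

Finally consider one fibre of $h$. For every $x$ in it there is a
forcing tuple in $\Cantor\times[\sigma_2]\times\cdots\times[\sigma_k]$.
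Every such tuple contains $g(x)$, and by (\ref{eqProgram}) it can only
do so in its first position. Hence, on this fibre,
\[ g(x)\in[\sigma]\quad\Longleftrightarrow\quad
   x\notin P\big(C_u,s,(\Cantor\setminus[\sigma])\times[\sigma_2]
   \times\cdots\times[\sigma_k]\big) . \]
By Lemma~\ref{lemForce}, $g$ has height $\beta<\lambda$ there, and
therefore so has $f$.
\qed\end{proof}

\section{Models of Hypercomputation} \label{secModels}
We return to the question from the beginning.

\begin{definition}
A \emph{model of hypercomputation} is a class $\calM$ of partial
functions from $\Baire$ to $\Baire$ which contains the continuous ones
and is closed under composition and under pairing
$p\mapsto\langle F(p),G(p)\rangle$. It \emph{evaluates} $f:\IR\to\IR$
if one of its members turns every name of every $x$ into a name of
$f(x)$.
\end{definition}

Examples are provided by the oracle versions of machines with a
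bounded number of revisions, with finitely many revisions, with a
bounded number of nested limits, or with nondeterminism. Nothing is
assumed about how $\calM$ is defined.

\begin{corollary} \label{corBasis}
\begin{enumerate}
\item[a)] For every model $\calM$ there are finitely many Borel
  functions $b_1,\ldots,b_m:\IR\to\IR$, none of them evaluated by
  $\calM$, such that for all Borel $f:\IR\to\IR$,
  \[ \calM\text{ does not evaluate }f\quad\Longleftrightarrow\quad
     b_l\preceq_{27}f\text{ for some }l . \]
\item[b)] Compared by the Borel functions they evaluate, the models
  are better-quasi-ordered. In particular there is no infinite sequence
  of ever weaker models, and no infinite family of pairwise
  incomparable ones.
\end{enumerate}
\end{corollary}
\begin{proof}
The functions evaluated by $\calM$ are closed downwards under
$\preceq_*$. For a), take one representative of each
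$\sqsubseteq$-minimal class among the Borel functions $\IR\to\IR$ which
$\calM$ does not evaluate. By Theorem~\ref{thReal} there are finitely
many such classes, and every function not evaluated lies above one of
them. Claim b) follows from Theorem~\ref{thReal} and
Fact~\ref{facBqo}.
\qed\end{proof}

For integer outputs, closure under composition can be dropped. The same
argument applied to Theorem~\ref{thInteger} gives

\begin{scholium}
Every class of integer-valued Borel functions which is closed downwards
under $\sred$ is the class of those $h$ with
$b_1,\ldots,b_m\not\sred h$, for finitely many integer-valued Borel
functions $b_l$. This applies in particular to the class of those
topologically Weihrauch reducible to any fixed, possibly multivalued,
problem.
\end{scholium}

\begin{example}
Oracles are indispensable in these results. Without them, constant
functions whose values have pairwise incomparable Turing degrees form
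an infinite antichain.

Nor can Theorem~\ref{thReal} be improved to a linear order. Compare the
Turing jump with the characteristic function $\chi$ of a Borel set not
of finite rank. Boundedly many calls to the jump produce only functions
of finite height, so they do not evaluate $\chi$. Boundedly many calls
to $\chi$, with oracle $a$, produce from the input $a$ only
$a$-computable output, so they do not evaluate the jump.
\end{example}

\section{Conclusion}
Continuity can be expressed by excluding a single prototype,
Heaviside's function. We have seen that every model of real
hypercomputation admits a description of this form on the Borel
functions, with finitely many prototypes in place of one. The reason is
that a Borel function amounts, up to a bounded number of calls, to an
ordinal together with an integer-valued function, and that the latter
are better-quasi-ordered.

The proof does not exhibit the prototypes. It would be interesting to
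describe the degrees explicitly, as \cite{Hertling2,KM} do for finitely
many values, and to prove Theorem~\ref{thInteger} without ultrafilters.
We have made no attempt to minimize the number 27, and we claim nothing
about a single call when the range is not discrete.

\end{document}
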